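# Pressure-energy correlations are neither necessary nor sufficient for thermodynamic scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of viscous Lennard-Jones mixtures [D. Coslovich and C. M. Roland, J. Chem. Phys. **130**, 014508 (2009)] support the conjecture that a liquid obeys thermodynamic scaling if and only if its virial and potential energy are strongly correlated, with the scaling exponent $\gamma$ equal to the regression slope $\Gamma$. We examine this conjecture analytically. For Brownian dynamics we derive an exact formula for $\gamma$, in which the correlation coefficient $R$ supplies only one of three factors in $\gamma/\Gamma-1$. We then disprove both implications in three dimensions. A purely repulsive polydisperse liquid obeys scaling exactly, for Newtonian or Brownian dynamics, although $R$ is arbitrarily small, uniformly in system size. In a soft Lorentz gas, $R\to1$ and $\Gamma$ is asymptotically constant, yet the activation energy grows with a different power of the density and no exponent superposes the diffusion constants. The second example also disproves the later form of the conjecture, which requires $\Gamma$ to be constant.

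## I. Introduction

A liquid cooled or compressed toward its glass transition slows down by many decades, and no accepted theory predicts this from the intermolecular forces. Relations that connect the slow dynamics to equilibrium fluctuations are therefore valuable, and it is important to know when they can be trusted.

For many glass-formers the relaxation time and the reduced diffusion constant $D$ depend on density $\rho$ and temperature $T$ through one variable [1,2],

$$D=\mathcal F(\rho^\gamma/T). \tag{1}$$

This thermodynamic scaling is exact, with $\gamma=m/3$, for an inverse power law (IPL) pair potential $r^{-m}$ [3]. For an IPL the virial $W$ is also proportional to the potential energy $U$. For other potentials one measures

$$R=\frac{\mathrm{Cov}(U,W)}{\sqrt{\mathrm{Var}\,U\,\mathrm{Var}\,W}},\qquad \Gamma=\frac{\mathrm{Cov}(U,W)}{\mathrm{Var}\,U}, \tag{2}$$

and calls a liquid strongly correlating if $R>0.9$ [4,5]. Pedersen *et al.* conjectured that these are precisely the liquids that obey Eq. (1) [4,6]. Coslovich and Roland tested the conjecture on $m$-6 Lennard-Jones (LJ) mixtures with $8\le m\le36$ and found $R$ between 0.83 and 0.98, with $\Gamma$ close to $\gamma$ [7].

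Isomorph theory subsequently explained such findings by an approximate scale invariance of the Boltzmann factors [8,9]. It predicts invariant dynamics along curves of slope $d\ln T/d\ln\rho=\Gamma$, allowing $\rho^\gamma$ to be replaced by a more general function of density [10]. The invariance becomes exact for a class of potentials in infinite dimensions [11].

Simulations have also qualified the conjecture. The Weeks-Chandler-Andersen mixture has $R>0.9$ but violates Eq. (1) [12,13]. This was traced to the variation of $\Gamma$, and the conjecture was restated with the added condition that $\Gamma$ be nearly independent of the state point [12]. Conversely, a polar liquid with $R\approx0.87$ and nearly constant $\Gamma$ scales well [14]. These studies leave open whether $R\approx1$ with constant $\Gamma$ implies scaling, and whether scaling requires any appreciable correlation.

In this work we answer both questions in the negative. We also derive the exact relation between $\gamma$, $\Gamma$ and $R$, which applies to the LJ mixtures of Ref. [7] under Brownian dynamics. All results are analytical.

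## II. Models

We work in three dimensions and in the canonical ensemble, with $k_B=1$ and $\beta=1/T$. Reduced coordinates are $\mathbf q=\rho^{1/3}\mathbf r$, and the reduced potential energy is $H=\beta U$. In reduced time units, Newtonian and Brownian dynamics depend on the state point only through the function $H$ [8]. For Brownian dynamics $D$ is the self-diffusion constant divided by its free-particle value. The virial is $W=\partial U/\partial\ln\rho$ at fixed reduced coordinates, so a pair contributes $w=-ru'(r)/3$. Finite systems consist of $N\ge2$ particles in a periodic cube, of reduced volume $N$, with the nearest-image convention.

*LJ mixtures.* These have

$$u_{ij}(r)=4\epsilon_{ij}\left[(\sigma_{ij}/r)^m-(\sigma_{ij}/r)^6\right],\qquad m>6 .$$

To keep $H$ bounded we replace $r$ by $\max(r,r_0\rho^{-1/3})$, where $r_0>0$ is arbitrarily small. Writing $U=U_m-U_6$ for the two contributions, we have exactly $W=(m/3)U_m-2U_6$.

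*Staircase mixtures.* Start from a soft-sphere mixture with exponent $m>3$ and a finite set of diameters $\sigma_{ij}>0$, for example with the size ratio used in Ref. [7]. Give each particle a permanent label $\theta_i$, drawn independently and uniformly from the circle $[0,1)$. Let $k$ be a smooth positive function with period 1 and mean 1, and put

$$P(t)=\int_0^t(k-1),\qquad K=\int_0^1k^2 .$$

Then $P$ is periodic and $|P|\le1$. For $0<\delta\le1/m$ define

$$u_{ij}(r)=\left(\frac{\sigma_{ij}}r\right)^{m}\exp\left[-m\delta\,P\!\left(\frac{\ln r}{\delta}-\theta_i-\theta_j\right)\right]. \tag{3}$$

This potential is smooth and lies within a factor $e^{m\delta}$ of the IPL. It is purely repulsive, because $w_{ij}=(m/3)\,k\,u_{ij}$, with $k$ evaluated at the argument of $P$. The case $K=1$ is the IPL, and large $K$ produces fine, steep steps. Log-periodic modulation is the usual expression of discrete scale invariance [15], and the random labels are in the spirit of the random shifts of Ref. [16].

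An overbar denotes the average over labels. For this model the thermal covariances in Eq. (2) are averaged over labels, that is, pooled over samples. The excess specific heat is $c_V=\beta^2\,\overline{\mathrm{Var}\,U}/N$.

*Soft Lorentz gas.* Independent Brownian particles move among fixed obstacles $\mathbf y_j$, which form a Poisson process of density $\rho$ in infinite space. Related models describe slow transport in crowded media [17]. Each particle has energy $V(\mathbf r)=\sum_ju(|\mathbf r-\mathbf y_j|)$, where $u$ is the repulsive LJ potential [10],

$$u(r)=r^{-m}+r^{-n},\qquad 3<n<m. \tag{4}$$

Thus the energy and virial come entirely from the forces that hinder the diffusing particles. With $\mathbb E$ the Poisson average and $\mathbf e$ the first unit vector, the diffusion constant is given by the standard variational formula [18]

$$D=\frac1{\mathcal Z}\inf_\chi\mathbb E\left[e^{-\beta V}|\mathbf e+\nabla\chi|^2\right],\qquad \mathcal Z=\mathbb E\,e^{-\beta V}. \tag{5}$$

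The infimum is over stationary random fields with $\chi$ and $\nabla\chi$ square integrable. By truncation, bounded fields give the same infimum.

## III. Results

We begin with the relation between the two exponents. Consider Brownian dynamics, $d\mathbf q=-\nabla H\,dt+\sqrt2\,d\mathbf B$, for an LJ mixture or for any bounded, continuously differentiable pair potentials. Periodic homogenization [19] gives the diffusion constant along the $\alpha$th of the $3N$ coordinates as $\min_\chi\langle|\mathbf e_\alpha+\nabla\chi|^2\rangle$, where $\chi$ is a periodic function of the configuration. Let $\chi_\alpha$ be the minimizer. It solves an elliptic equation with bounded coefficients, so its gradient is bounded. Then

$$D=\langle\Phi\rangle,\qquad \Phi=\frac1{3N}\sum_\alpha|\mathbf e_\alpha+\nabla\chi_\alpha|^2 .$$

The function $\Phi$ measures how much each configuration contributes to transport. We define the local scaling exponent as the slope $\gamma=d\ln T/d\ln\rho$ at constant $D$. It agrees with the exponent in Eq. (1) whenever that equation holds.

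**Result 1.** *For every $N$ and every state point at which $\partial D/\partial T\ne0$,*

$$\gamma=\frac{\mathrm{Cov}(W,\Phi)}{\mathrm{Cov}(U,\Phi)} . \tag{6}$$

*Let $S$ be the correlation coefficient of $U$ and $\Phi$. Let $Q$ be the correlation coefficient of the residuals of $W$ and $\Phi$ after linear regression on $U$, with $Q=0$ if either residual is constant. If $R\neq0$, then*

$$\frac\gamma\Gamma-1=Q\;\frac{\sqrt{1-R^2}}{R}\;\frac{\sqrt{1-S^2}}{S}. \tag{7}$$

*Proof.* Let $s$ be a small change in $\ln\rho$ or $\ln T$, and let $\dot H$ be the corresponding derivative of $H$, equal to $\beta W$ or $-\beta U$. The Boltzmann density is multiplied by $1-s(\dot H-\langle\dot H\rangle)+o(s)$, uniformly over configurations. Fix $\alpha$, and let $\mathcal E_s$ be the functional to be minimized and $\chi_s$ its minimizer. Minimality gives

$$\mathcal E_s(\chi_s)-\mathcal E_0(\chi_s)\le\mathcal E_s(\chi_s)-\mathcal E_0(\chi_0)\le\mathcal E_s(\chi_0)-\mathcal E_0(\chi_0).$$

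Also $\langle|\nabla\chi_s-\nabla\chi_0|^2\rangle=\mathcal E_0(\chi_s)-\mathcal E_0(\chi_0)=O(s)$. Both outer members of the inequality therefore equal $-s\,\mathrm{Cov}(\dot H,|\mathbf e_\alpha+\nabla\chi_0|^2)+o(s)$. Averaging over $\alpha$ yields

$$\frac{\partial D}{\partial\ln\rho}=-\beta\,\mathrm{Cov}(W,\Phi),\qquad\frac{\partial D}{\partial\ln T}=\beta\,\mathrm{Cov}(U,\Phi).$$

These derivatives are continuous by the same estimate, and Eq. (6) follows.

The residual $W-\Gamma U$ is uncorrelated with $U$. Hence

$$\mathrm{Cov}(W,\Phi)-\Gamma\,\mathrm{Cov}(U,\Phi)=Q\sqrt{(1-R^2)(1-S^2)\,\mathrm{Var}\,W\,\mathrm{Var}\,\Phi}.$$

Dividing by $\Gamma\,\mathrm{Cov}(U,\Phi)=RS\sqrt{\mathrm{Var}\,W\,\mathrm{Var}\,\Phi}$ gives Eq. (7). ∎

Fluctuation formulas for activation energies are known in terms of averages over trajectories [20]. Equation (6) instead uses a function of the configuration alone. It expresses $\gamma$ as the ratio of the changes in $\langle W\rangle$ and $\langle U\rangle$ produced by weighting configurations with $\Phi$. At $R=0.9$ the middle factor in Eq. (7) is still 0.48, so this value of $R$ does not by itself explain agreement of $\gamma$ and $\Gamma$ to a few percent.

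For the LJ mixtures, Eqs. (2) and (6) become

$$\Gamma=\frac m3+\frac{m-6}3\,\frac{\mathrm{Cov}(U_6,U)}{\mathrm{Var}\,U},\qquad \gamma=\frac m3+\frac{m-6}3\,\frac{\mathrm{Cov}(U_6,\Phi)}{\mathrm{Cov}(U,\Phi)} .$$

At fixed $N$ and $\rho^{m/3}/T$, the function $\beta U_6$ is proportional to $\lambda=\rho^{-(m-6)/3}$. As $\rho\to\infty$ it follows that $1-R^2=O(\lambda^2)$, and that both exponents equal $m/3+O(\lambda)$, provided $\partial D/\partial T\ne0$ for the limiting IPL. This accounts for the improved correlation with density seen in Ref. [7].

Equation (7) also suggests how the conjecture can fail. The exponents can agree at small $R$ if $Q=0$, and they can differ at $R\approx1$ if $S$ is small. We now construct a model for each type of failure. Below, $c$ and $C$ denote positive constants whose values may change from line to line.

**Result 2.** *Consider the staircase mixture, and let $a=\rho^{m/3}/T$.*

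*(i) For every $N$, and for Newtonian or Brownian dynamics, the distribution over labels of any reduced static or dynamic property depends on $\rho$ and $T$ only through $a$. In particular, $\overline D$ obeys Eq. (1) exactly with $\gamma=m/3$.*

*(ii) At every state point, $\Gamma=m/3$.*

*(iii) Fix $0<a_1<a_2$. There are constants $C$ and $K_0$, depending only on $a_1$, $a_2$, $m$ and the diameters, such that for all $N$, $\delta$ and $k$ with $K\ge K_0$,*

$$R^2\le\frac{C\,c_V}{K}\quad(a_1\le a\le a_2),\qquad\int_{a_1}^{a_2}R^2\,\frac{da}a\le\frac CK. \tag{8}$$

Thus $R<\varepsilon$ throughout the interval, apart from a set of measure at most $C/(K\varepsilon^2)$ in $\ln a$. The interval may extend arbitrarily far toward low temperature or high density.

*Proof.* Substitute $r=\rho^{-1/3}q$ in Eq. (3). The function $H$ depends on the state point only through $a$ and the shifted labels

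$$\theta_i'=\theta_i+\frac{\ln\rho}{6\delta}\pmod 1 .$$

These are again independent and uniform, which proves (i).

The next step resembles the use of statistical symmetries in disordered systems [21]. Define

$$U_i=\sum_{j\ne i}u_{ij},\quad W_i=\sum_{j\neq i}w_{ij},\quad Y_i=W_i-\frac m3U_i,\quad Y=W-\frac m3U=\frac12\sum_iY_i .$$

With $\partial_i=\partial/\partial\theta_i$, Eq. (3) gives $\partial_iU=3\delta\,Y_i$. The configuration integral $Z$ is smooth and periodic in each label, so every label derivative of $\ln Z$ averages to zero.

The first derivatives give $\overline{\langle Y\rangle}=0$ at all temperatures. Differentiating with respect to $\beta$ gives $\overline{\mathrm{Cov}(U,Y)}=0$. This proves (ii), and also

$$R^2=\frac{(m/3)^2c_V}{(m/3)^2c_V+\beta^2\,\overline{\mathrm{Var}\,Y}/N}. \tag{9}$$

The second derivatives give $9\delta^2\beta\,\overline{\mathrm{Cov}(Y_i,Y_j)}=\overline{\langle\partial_i\partial_jU\rangle}$. Since $u_{ij}$ depends on the labels only through $\theta_i+\theta_j$, we have $\sum_{j\ne i}\partial_i\partial_jU=\partial_i^2U$. The off-diagonal covariances therefore sum to the diagonal ones, and

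$$\overline{\mathrm{Var}\,Y}=\frac12\sum_i\overline{\mathrm{Var}\,Y_i}. \tag{10}$$

This reduces a collective fluctuation to single-particle ones, which we bound by particle insertion [22]. The following estimates hold for every choice of labels.

In reduced units $v_{ij}=\beta u_{ij}$ satisfies $cq^{-m}\le v_{ij}(q)\le Cq^{-m}$. Define $b$ by $4\pi b^3/3=1/2$. Given at most $N$ points in the box, let $F$ be the region farther than $b$ from all of them, and let $d_l$ be the distance to the $l$th point. The volume of $F$ is at least $N/2$. Jensen's inequality gives, for any $A>0$,

$$\int_F\exp\Big(-A\sum_ld_l^{-m}\Big)\,d^3q\ge\frac N2\exp\Big(-2A\int_{q>b}q^{-m}\,d^3q\Big). \tag{11}$$

Let $Z_i$ and $Z_{ij}$ be the configuration integrals in the same box with the indicated particles removed. Equation (11) implies $Z\ge cNZ_i$, and positivity of the potential implies $Z\le N^2Z_{ij}$. We draw three consequences.

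First, $\langle e^{\beta U_i}\rangle=NZ_i/Z\le C$. Hence $\langle(\beta U_i)^2\rangle\le C$ and $\langle\beta U\rangle\le CN$.

Second, let $p_{ij}(\mathbf q)$ be the probability density of the separation of particles $i$ and $j$. Dropping all other interactions of $j$ gives $p_{ij}\le e^{-v_{ij}}Z_j/Z\le Ce^{-v_{ij}}/N$. Integration by parts then gives

$$\langle\beta W_i\rangle\le C\max_j\int\Big(-\frac{q\,v_{ij}'}3\Big)e^{-v_{ij}}\,d^3q=C\max_j\int(1-e^{-v_{ij}})\,d^3q\le C .$$

Third, take a separation in the shell $b/(2e)\le q\le b/2$, and insert the pair among the other $N-2$ particles with particle $i$ in $F$. The distance from $j$ to any other particle is at least $d_l/2$, and $v_{ij}\le C$. Equation (11) therefore gives $p_{ij}\ge cNZ_{ij}/Z\ge c/N$ on the shell. The shell has unit length in $\ln q$, and at least half of this length is covered by whole periods of $k$. Because all $w_{ij}$ are positive,

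$$\langle(\beta W_i)^2\rangle\ge\sum_{j\ne i}\langle(\beta w_{ij})^2\rangle\ge c\int_{\rm shell}k^2\,d\ln q\ge cK .$$

Together these estimates give

$$\beta^2\,\mathrm{Var}\,Y_i\ge\tfrac12\beta^2\,\mathrm{Var}\,W_i-(m/3)^2\beta^2\,\mathrm{Var}\,U_i\ge cK-C .$$

For $K\ge K_0$, Eqs. (9) and (10) now yield the first inequality in Eq. (8). For the second, vary $\beta$ at fixed density and use $\mathrm{Var}\,U=-\partial\langle U\rangle/\partial\beta$ and $U\ge0$:

$$\int_{a_1}^{a_2}c_V\,\frac{da}a\le\frac{\beta_2}N\,\overline{\langle U\rangle}_{\beta_1}\le C .$$

This proves (iii). ∎

Result 2 is compatible with the equivalence of isomorphs and strong correlations established in Ref. [8]. That equivalence concerns the Boltzmann factors of individual configurations of one sample. Here compression maps each sample onto another that is equally probable. All sample-averaged reduced properties, including structure, excess entropy and relaxation functions, are exactly invariant, and this invariance implies no positive lower bound on $R$.

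We turn to the opposite implication.

**Result 3.** *For the soft Lorentz gas, $R$ and $\Gamma$ are independent of $\rho$, and for $T\le1$*

$$|\Gamma-n/3|\le C\,T^{(m-n)/n},\qquad 1-R^2\le C\,T^{2(m-n)/n}. \tag{12}$$

*At all densities and temperatures,*

$$c\,\frac{h(\rho)}T-C\le\ln\frac1D\le C\,\frac{h(\rho)}T+C,\qquad h(\rho)=\rho^{m/3}+\rho^{n/3}. \tag{13}$$

*The constants depend only on $m$ and $n$.*

*Proof.* By the ergodic theorem, equilibrium averages in infinite volume are Poisson averages weighted by $e^{-\beta V}/\mathcal Z$. Under this weight the obstacles around a particle form a Poisson process of intensity $\rho e^{-\beta u}$. The covariance of two sums $\sum_jf$ and $\sum_jg$ over obstacles is therefore $\rho\int fg\,e^{-\beta u}\,d^3r$, and $\rho$ cancels from Eq. (2).

Let $\|f\|^2=\int f^2e^{-\beta u}\,d^3r$ and $y=w-(n/3)u=(m-n)r^{-m}/3$. Then

$$|\Gamma-n/3|\le\|y\|/\|u\|,\qquad 1-R^2\le\|y\|^2/\|w\|^2,\qquad w\ge(n/3)u .$$

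Put $r=\beta^{1/n}s$ and $t=T^{(m-n)/n}\le1$. Then $\beta u=s^{-n}+ts^{-m}$ and $\beta y=(m-n)ts^{-m}/3$, so

$$\frac{\|y\|^2}{\|u\|^2}\le Ct^2\,\frac{\int s^{-2m}e^{-s^{-n}}\,d^3s}{\int s^{-2n}e^{-s^{-n}-s^{-m}}\,d^3s}\le Ct^2 .$$

This proves Eq. (12).

For the dynamics we use the percolation picture of activated transport [23] and the method of disjoint crossings [24]. In reduced units the obstacles have unit density, and the potential is

$$v(q)=a_mq^{-m}+a_nq^{-n},\qquad a_m=\rho^{m/3}/T,\quad a_n=\rho^{n/3}/T .$$

Set $A=a_m+a_n=h/T$.

*Upper bound on $D$.* Divide space into cubes of side 2. The cubes are independently empty with probability $e^{-8}$. Group the empty cubes into clusters, joining two whenever they share a point. Since $26e^{-8}<1$, counting paths shows that the cluster diameter has an exponential tail.

Define a function $\psi$ on the grid vertices as follows. At a vertex of an empty cube, $\psi$ is the first coordinate of the center of mass of that cube's cluster. At any other vertex, it is the first coordinate of the vertex. Interpolate trilinearly, and put $\chi=\psi-q_1$. Then $\nabla\psi=0$ in every empty cube, and the second moments of $\chi$ and $\nabla\psi$ are bounded by an absolute constant.

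In an occupied cube, $\beta V\ge A(2\sqrt3)^{-m}$. Averaging $\chi$ over the offset of the grid makes it stationary and, by convexity, does not increase the averaged functional in Eq. (5). Hence $\mathcal ZD\le Ce^{-A(2\sqrt3)^{-m}}$. Moreover,

$$\ln\frac1{\mathcal Z}=\int(1-e^{-v})\,d^3q\le C\big(a_m^{3/m}+a_n^{3/n}\big),$$

which is sublinear in $A$. This proves the left inequality in Eq. (13).

*Lower bound on $D$.* Now use cubes of side $\ell\le1$, and let $g(\mathbf s)=\min\{1,(2/s)^n\}$. Call the cube with center $\mathbf z$ good if

$$G_{\mathbf z}=\sum_jg\big((\mathbf y_j-\mathbf z)/\ell\big)<1 ,$$

and bad otherwise. For a good cube, every obstacle lies at some distance $d>2\ell$ from the center, and hence at least $d/2$ from each point of the cube. Since $v(d/2)\le A\ell^{-m}(2\ell/d)^n$, we have $\beta V\le A\ell^{-m}$ throughout a good cube.

Because $n>3$, both $\int g$ and $B=\sup_{\mathbf s}\sum_{\mathbf p\in\mathbb Z^3}g(\mathbf s-\mathbf p)$ are finite. For any $\nu$ distinct cubes, apply Markov's inequality to $\exp(8\sum G_{\mathbf z})$. The Poisson exponential formula and the bound $e^{8x}-1\le x(e^{8B}-1)/B$ on $[0,B]$ give

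$$\Pr(\text{all $\nu$ are bad})\le\exp\left[-8\nu+\nu\,\ell^3\,\frac{e^{8B}-1}B\int g\right]\le2^{-10\nu},$$

once $\ell$ is fixed at a sufficiently small value depending only on $n$.

Consider a planar layer of $M\times M$ cubes, with its left-right direction along $\mathbf e$. A self-avoiding path from top to bottom, with diagonal steps allowed, has $\nu\ge M$ cubes, and there are at most $M8^\nu$ such paths of length $\nu$. The probability that some such path is at least half bad is at most

$$\sum_{\nu\ge M}M\,8^\nu\,2^\nu\,2^{-5\nu}=2M\,2^{-M}.$$

Outside this event, every top-bottom path contains at least $M/2$ good cubes. By planar duality, any set of cubes that blocks all face-connected left-right paths contains such a top-bottom path. At least $M/2$ good cubes must therefore be removed to block all good left-right paths. Menger's theorem then provides at least $M/2$ disjoint, face-connected left-right paths of good cubes.

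Let $\chi$ be any bounded admissible field, and put $\psi=q_1+\chi$. For large $M$, the means of $\psi$ over the two end cubes of each path differ by at least $M\ell/2$. For adjacent cubes, the squared difference of the means is at most $C\int|\nabla\psi|^2$ over the two cubes. By the Cauchy-Schwarz inequality, a path of $\nu_i$ cubes thus contributes at least $cM^2/\nu_i$ to $\int|\nabla\psi|^2$. Disjointness gives $\sum_i\nu_i\le M^2$, so $\sum_i1/\nu_i\ge1/4$. With probability at least one half,

$$\int_{\rm layer}e^{-\beta V}|\nabla\psi|^2\,d^3q\ge cM^2e^{-A\ell^{-m}} .$$

Take the expectation, divide by the volume $M^2\ell^3$, and use stationarity. The constant does not depend on $\chi$, so $D\ge\mathcal ZD\ge c\,e^{-A\ell^{-m}}$. This proves the right inequality in Eq. (13). ∎

To see what this implies for scaling, consider the region $\Lambda^{-1}\le\rho\le\Lambda$, $T\le T_0$. By Eq. (12), a small $T_0$ makes $R$ arbitrarily close to 1 and $\Gamma$ arbitrarily close to $n/3$ *throughout the region*. Both conditions of the restated conjecture [12] are then met.

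Define the line of constant diffusion by $T_d(\rho)=\inf\{T:D(\rho,T)\ge d\}$. For small $d$, Eq. (13) places $T_d$ within constant factors of $h(\rho)/\ln(1/d)$, so the line lies in the region. Its mean logarithmic slopes are

$$\gamma_{[1,\Lambda]}=\frac m3+O\!\left(\frac1{\ln\Lambda}\right),\qquad\gamma_{[1/\Lambda,1]}=\frac n3+O\!\left(\frac1{\ln\Lambda}\right). \tag{14}$$

Equation (1) would make these slopes equal, so for large $\Lambda$ it fails for every $\gamma$.

Nor does the dynamics follow the predicted isomorphs. Along a curve of slope $\Gamma$ from $\rho=1$ to $\rho=\Lambda$ at low temperature, $T$ rises by a factor tending to $\Lambda^{n/3}$. By Eq. (13), $\ln(1/D)$ is then *multiplied* by at least $c\Lambda^{(m-n)/3}$. For the 12-6 exponents, the fluctuations give $\Gamma\to2$ while the dense dynamics gives an exponent approaching 4.

The discrepancy has a simple origin. At low temperature a particle spends nearly all its time in voids of radius of order $T^{-1/n}$, where it feels only the $r^{-n}$ tail. To diffuse it must pass obstacles at distances of order $\rho^{-1/3}$, where the $r^{-m}$ core dominates if $\rho>1$. These passages set $D$ but have negligible weight in $R$.

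The obstacles need not be strictly immobile. If they diffuse with relative mobility $\kappa$, the statistics around a tagged particle are unchanged. The functional in Eq. (5) acquires the term $\kappa\,\mathbb E[e^{-\beta V}\sum_j|\nabla_{\mathbf y_j}\chi|^2]$, with $\chi$ now a smooth local function of the obstacle positions [18]. Such functions form a core for the gradient in Eq. (5), so the diffusion constant decreases to its frozen value as $\kappa\to0$. The discrepancy between any given state points therefore persists for sufficiently small $\kappa>0$.

Table I collects the results.

**Table I.** Correlation coefficient and exponents for the three models. The first row refers to fixed $N$ and $\rho^{m/3}/T$, with $\lambda=\rho^{-(m-6)/3}$.

| Model | $R$ | $\Gamma$ | $\gamma$ |
|---|---|---|---|
| $m$-6 LJ, $\rho\to\infty$ | $1-O(\lambda^2)$ | $m/3+O(\lambda)$ | $m/3+O(\lambda)$ |
| Staircase, $K\to\infty$ | $\to0$ in mean square | $m/3$ exactly | $m/3$ exactly |
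| Lorentz gas, $T\to0$ | $\to1$ | $\to n/3$ | between $n/3$ and $m/3$ on average, Eq. (14) |

## IV. Conclusions

We have shown that strong pressure-energy correlations and thermodynamic scaling are logically independent. A dense repulsive liquid can scale exactly while its correlation coefficient is arbitrarily small. A system with almost perfect correlation and almost constant slope can have activated dynamics governed by a different exponent, with $\gamma/\Gamma$ approaching the arbitrary ratio $m/n$. For Brownian dynamics, the exact condition for $\gamma=\Gamma$ is that the residual virial $W-\Gamma U$ be uncorrelated with the transport weight $\Phi$.

These results have definite limits. They concern the instantaneous correlation coefficient, as in Ref. [7], rather than a time-averaged one. Results 1 and 3 are proved for Brownian dynamics only. Result 3 requires a frozen or slow component and a wide density range, and we have no corresponding example in which all particles are equally mobile.

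The agreement of $\gamma$ and $\Gamma$ found in simulations of LJ mixtures is not in question. It indicates that in those liquids the configurations responsible for transport sample nearly the same effective power law as typical configurations do. This is an additional physical property, which a measurement of $R$ and $\Gamma$ cannot establish.
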